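\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\sF}{\mathsf F}
\newcommand{\sG}{\mathsf G}
\newcommand{\sK}{\mathsf K}
\newcommand{\sN}{\mathsf N}
\newcommand{\sS}{\mathsf S}
\title[Normal forms at infinite type points]{A short proof of the normal form theorems for infinite type hypersurfaces in $\CC^2$}
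\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ebenfelt, Kossovskiy and Lamel constructed convergent, formal and smooth normal forms for real-analytic hypersurfaces in $\CC^2$ at non-resonant points of infinite type. We give a direct proof of their three main theorems, working throughout with the real defining equation. One linear computation yields the formal normal form. After a rescaling, the same computation shows that the normalization is governed by a singular system of ordinary differential equations, from which convergence and the smooth normal form follow.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
The local equivalence problem of Poincar\'e \cite{P} asks when two germs of real-analytic hypersurfaces in $\CC^2$ are related by a biholomorphism. The last case to be treated was that of \emph{infinite type}, in which the hypersurface contains a complex curve through the reference point. At generic, non-resonant points of this kind, Ebenfelt, Kossovskiy and Lamel \cite{EKL} obtained a normal form. It converges if the Levi form vanishes to first order along the curve. For higher orders of vanishing it is formal, and it has a canonical smooth realization.

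Their proof replaces the hypersurface by a singular second order differential equation, normalizes that equation, and then shows that the result again comes from a real hypersurface. The purpose of this paper is to prove the same theorems without leaving the class of real hypersurfaces.

\subsection{Historical background}
Normal forms were constructed by Chern and Moser \cite{CM} at Levi-nondegenerate points, and by Kol\'a\v r \cite{Ko} at points of finite type in $\CC^2$. For first order vanishing at an infinite type point, the formal normal form and its resonances were found by Ebenfelt, Lamel and Zaitsev \cite{ELZ17}. Formal equivalences between \emph{real-analytic} hypersurfaces of that class converge, by Juhlin and Lamel \cite{JL}. This does not give convergence of the normalization, whose target is a priori only formal; that was first proved in \cite{EKL}.

For higher order vanishing, formal equivalence does not imply biholomorphic equivalence, as Kossovskiy and Shafikov showed \cite{KS2}. It does imply smooth CR equivalence, by a theorem of Kossovskiy, Lamel and Stolovitch \cite{KLS}, who brought multisummability into the subject. We are not aware of any proof of the three theorems below other than the one in \cite{EKL}.

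\subsection{Main results}
Let $M\subset\CC^2$ be a real-analytic Levi-nonflat hypersurface. Near a generic infinite type point there are holomorphic coordinates $(z,w=u+iv)$ in which $M$ is given by
\begin{equation}\label{adm}
v=\tfrac12u^m\psi(z,\bar z,u),\qquad
\psi=\epsilon z\bar z+\sum_{j,l\ge2}h_{jl}(u)z^j\bar z^l,\qquad\epsilon=\pm1;
\end{equation}
see \cite{KS1}. As in \cite{EKL}, this is our starting point. Hypersurfaces \eqref{adm}, convergent or formal, are called \emph{admissible}. They contain the curve $X=\{w=0\}$. The integer $m\ge1$ is an invariant and is fixed throughout.

\begin{definition}
An admissible hypersurface is in \emph{normal form} if $h_{22}$, $h_{23}$, $h_{32}$ are constant and $h_{33}$ is a linear combination of $1$ and $u^{m-1}$.
\end{definition}

This property is preserved by the \emph{dilations}
\begin{equation}\label{dil}
(z,w)\mapsto(\lambda z,\mu w),\qquad
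\lambda\in\CC^*,\quad\mu\in\RR^*,\quad|\mu|^{m-1}|\lambda|^2=1.
\end{equation}

To state the non-resonance condition, let $\epsilon=1$ and $\psi_0=\psi(z,\bar z,0)$. Put
\begin{equation}\label{phi}
\varphi=2\arctan(\psi_0/2)\quad\text{if }m=1,\qquad
\varphi=\psi_0\quad\text{if }m\ge2,
\end{equation}
and write $\varphi=z\bar z+\sum_{j,l\ge2}\varphi_{jl}z^j\bar z^l$. For $\kappa\in\RR$, let $\cR_\kappa$ be the real-linear map sending $(p,q,c)\in\CC\times\RR\times\RR$ to $(L_{22},L_{32},L_{33})\in\RR\times\CC\times\RR$, where
\begin{equation}\label{R}
\begin{aligned}
L_{22}&=6\re(\varphi_{32}p)-\kappa q+\varphi_{22}c,\\
L_{32}&=4\varphi_{42}p+\bigl(3\varphi_{33}-4\varphi_{22}^2-i\kappa\varphi_{22}-\tfrac12\kappa^2\bigr)\bar p
+\varphi_{32}\bigl(iq+\tfrac32c\bigr),\\
L_{33}&=\re\bigl[(8\varphi_{43}-8\varphi_{22}\varphi_{32}+i\kappa\varphi_{32})p\bigr]
-3\kappa\varphi_{22}q+\bigl(2\varphi_{33}-\tfrac1{12}\kappa^2\bigr)c.
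\end{aligned}
\end{equation}

\begin{definition}\label{nonres}
For $m=1$, the hypersurface $M$ is \emph{non-resonant} if $\cR_k$ is invertible for every integer $k\ge1$. For $m\ge2$, it is \emph{non-resonant} if both $\cR_0$ and the map $(p,q)\mapsto(L_{22},L_{32})|_{\kappa=c=0}$ are invertible. If $\epsilon=-1$, the condition is imposed on the image of $M$ under $(z,w)\mapsto(\bar z,\bar w)$, which has $\epsilon=1$.
\end{definition}

This is the condition of \cite{EKL} in real form; see Section \ref{compare}. In the following theorems, $M$ is real-analytic, admissible and non-resonant. For an invertible formal map $H=(F,G)$ fixing $0$ we write
\[
\lambda=F_z(0),\qquad\mu=G_w(0),\qquad\tau=\frac1{m!}\frac{\partial^mG}{\partial w^m}(0).
\]

\begin{theorem}\label{T1}
Let $m=1$. The assignment $H\mapsto(\lambda,\mu)$ is a bijection from the formal transformations taking $M$ to normal form onto the pairs in \eqref{dil}. All these transformations converge.
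\end{theorem}

\begin{theorem}\label{T2}
Let $m\ge2$. The assignment $\widehat H\mapsto(\lambda,\mu,\tau)$ is a bijection from the formal transformations taking $M$ to normal form onto the triples with $(\lambda,\mu)$ as in \eqref{dil} and $\tau\in\RR$.
\end{theorem}

\begin{theorem}\label{T3}
Let $m\ge2$. Each $\widehat H$ in Theorem \ref{T2} is the Taylor series of a canonical germ of a smooth CR diffeomorphism $H$ from $M$ onto a smooth hypersurface $N\subset\CC^2$. The hypersurface $N$ contains $X$, is real-analytic and Levi-nondegenerate off $X$, and its expansion at $0$ is in normal form. The map $H$ is uniquely determined by $(\lambda,\mu,\tau)$.
\end{theorem}

Here \emph{canonical} means that $H^{-1}$ is given off $X$ by the lateral sum of $\widehat H^{-1}$ in the variable $w$, as defined in Section \ref{odes}. We shall see that this rule does not depend on the coordinates in which $M$ is presented.

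\begin{remark}
The uniqueness clauses in \cite[Theorems 1--3]{EKL} do not mention $\mu$. For even $m$, it is determined by $\lambda$ once the sign $\epsilon$ of the normal form is fixed. For odd $m$ it has to be included, because $w\mapsto-w$ preserves the normal form, as does every $w\mapsto\mu w$ when $m=1$. Our formulation agrees with \cite{ELZ17} and with the uniqueness up to dilations described in \cite{EKL}.
\end{remark}

\subsection{Principal method}
The formal normalization proceeds by powers of $u$, as in \cite{ELZ17}. We write its linear part in a closed form valid for all $m$. The same formula contains the Chern--Moser operator as a special case.

For the analytic statements, we substitute $w=t+t^ms$ and regard $t$ as a real parameter. In the variables $(z,s)$, the hypersurface \eqref{adm} is Levi-nondegenerate, \emph{even for $t=0$}. The recursion of Chern and Moser then expresses all Taylor coefficients of the rescaled map through finitely many of them. Since $t^m\,d/dt$ acts essentially as $\partial/\partial s$, these finitely many coefficients satisfy a system $t^mY'=T(t,Y)$. The unknown normal form enters this system only through $h_{22},h_{23},h_{32},h_{33}$, which are polynomials, so $T$ converges.

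The system is needed only as a necessary condition on a map that has already been constructed. We therefore never have to compute it, solve it, or check that its solutions give real hypersurfaces. This removes the associated second order equations, the Cauchy--Kovalevskaya problem, and the dual and conjugate Segre families used in \cite{EKL}.

Several ingredients come from earlier work. Singular systems for jets of maps between two given infinite type hypersurfaces are due to Ebenfelt \cite{E}; see also \cite{ELZ03,LM}. The reflection identity at the end of Section \ref{system} is standard \cite{BER}. Finishing with the theorems of Briot--Bouquet and Braaksma is the strategy of \cite{EKL,KLS}.

Section 2 contains preliminaries. Section 3 gives the formal normal form, Section 4 derives the singular system, and Section 5 proves the theorems.

\subsection{Concluding remark: scope}
Theorems \ref{T1}--\ref{T3} are the three main theorems of \cite{EKL}. We do not treat the separate normal form for Fuchsian type hypersurfaces in Section 8 of that paper. Nor do we compute the levels and singular directions of summation, which our construction does not require, or compare the smooth normal forms of hypersurfaces that are only formally equivalent.

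\section{Preliminaries}

\subsection{Maps of infinite type hypersurfaces}
We treat $z$ and $\bar z$ as independent variables, and $\bar F$ denotes the series $F$ with conjugated coefficients. A formal map $(F,G)$ sends $v=\frac12u^m\psi$ into $v=\frac12u^m\psi^*$ if
\begin{equation}\label{basic}
2\im G=(\re G)^m\,\psi^*(F,\bar F,\re G)\qquad\text{for }w=u+\tfrac i2u^m\psi(z,\bar z,u).
\end{equation}
We call a map \emph{special} if
\begin{equation}\label{special}
F=z+f(z,w),\qquad G=w\bigl(1+a(w)\bigr)+iw^mg(z,w),
\end{equation}
where $f,g,a$ are divisible by $w$, and $a(w)$, $g(0,w)$ have real coefficients. The map determines $f,g,a$.

\begin{lemma}\label{factor}
An invertible formal map between admissible hypersurfaces is a special map followed by a dilation.
\end{lemma}

\begin{proof}
Put $\bar z=0$ in \eqref{basic}. Then $w=\bar w=u$, and
\[
G(z,u)-\bar G(0,u)=iR^m\psi^*\bigl(F(z,u),\bar F(0,u),R\bigr),\qquad
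R=\tfrac12\bigl(G(z,u)+\bar G(0,u)\bigr).
\]
Since $\psi^*$ is divisible by its second argument, the right side is $O(u)$. Hence $G=O(w)$ and $R=O(u)$, so the right side is in fact $O(u^{m+1})$. Thus $G$ differs by $O(w^{m+1})$ from the real series $\frac12(G(0,w)+\bar G(0,w))$. In particular $\mu\in\RR^*$, and $G/\mu$ has the form \eqref{special}.

Now divide \eqref{basic} by $u^m$, put $u=0$, and take the terms linear in $\bar z$. This gives $\epsilon z=\epsilon^*\mu^{m-1}\bar\lambda F(z,0)$. Therefore $F(z,0)=\lambda z$ and $|\mu|^{m-1}|\lambda|^2=1$.
\end{proof}

\subsection{Differential equations with an isolated singularity}\label{odes}
Let $Y\in\CC[[w]]^\nu$ satisfy
\begin{equation}\label{ode}
w^mY'=T(w,Y),\qquad Y(0)=0,
\end{equation}
where $T$ is holomorphic near the origin. We need two classical facts.

\begin{lemma}[Briot--Bouquet]\label{BB}
If $m=1$, then $Y$ converges.
\end{lemma}

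\begin{proof}
Write $Y=\sum Y_kw^k$ and $T=\Lambda Y+R(w,Y)$, where $R$ and $R_Y$ vanish at the origin. Then $(k-\Lambda)Y_k$ is the coefficient of $w^k$ in $R(w,Y)$, which involves only $Y_1,\dots,Y_{k-1}$. In the maximum norm, $\|(k-\Lambda)^{-1}\|\le1$ for $k$ larger than some $k_0$. Form $\tilde R(w,y)$ from $R$ by replacing each coefficient by its norm and each component of $Y$ by $y$. By induction, $\sum\|Y_k\|w^k$ is majorized by the solution of
\[
y=\sum_{k\le k_0}\|Y_k\|w^k+\tilde R(w,y),\qquad y(0)=0,
\]
which converges by the implicit function theorem.
\end{proof}

The second fact is used only for Theorem \ref{T3}. By Braaksma's theorem \cite{Br,RS}, $Y$ is \emph{multisummable} in all directions $d$ except finitely many. We use the following standard properties of multisummation \cite{Ba,MR}; see also \cite[Section 2.6]{KLS}.
\begin{itemize}
\item The sum in the direction $d$ is holomorphic and asymptotic to $Y$ in a sector bisected by $d$, whose opening is bounded below independently of $d$. Sums in directions not separated by an exceptional one continue each other.
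\item The sum depends only on the series and on $d$. Summation commutes with substitution of series without constant term into convergent power series.
\end{itemize}
For small $d>0$, the sums in the directions $d$ and $\pi+d$ are therefore defined in sectors around $\RR^+$ and $\RR^-$ respectively, and do not depend on $d$. We call this pair $Y^\pm$ the \emph{lateral sum} of $Y$. The same term applies to convergent series in $w$ and $Y(w)$.

\section{The formal normal form}\label{formal}

In Sections \ref{formal} and \ref{system} we assume $\epsilon=1$. Propositions \ref{fnf} and \ref{regular} follow for $\epsilon=-1$ by applying $(z,w)\mapsto(\bar z,\bar w)$ to the hypersurfaces and conjugating the coefficients of all maps.

Let $\cI$ be the ideal generated by $z^4\bar z^2$ and $z^2\bar z^4$. The monomials $z^j\bar z^l$ outside $\cI$ are those with $\min(j,l)\le1$ or $j,l\in\{2,3\}$. They are exactly the ones restricted by the normal form.

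\subsection{The linear problem}
Let $\varphi=z\bar z+\sum_{j,l\ge2}\varphi_{jl}z^j\bar z^l$ be any real series, and let $\kappa\in\RR$. Put
\[
b=\frac{i\kappa}2,\qquad
\Xi=\varphi+\frac b{2!}\varphi^2+\frac{b^2}{3!}\varphi^3+\cdots,
\qquad\text{so that}\quad e^{b\varphi}=1+b\,\Xi .
\]
For $P=\sum P_jz^j$, $Q=\sum Q_jz^j$ with $Q_0\in\RR$, and $c\in\RR$, define the real series
\begin{equation}\label{L}
L(P,Q,c)=2\re\bigl[(P\varphi_z-Q)e^{b\varphi}\bigr]-c\re\Xi=\sum L_{jl}z^j\bar z^l .
\end{equation}

\begin{lemma}\label{linear}
Fix $p=P_0$, $q=\im P_1$ and $c$. The coefficients $L_{j0}$ $(j\ge0)$ and $L_{j1}$ $(j\ge1)$ take any prescribed values, with $L_{00}$ and $L_{11}$ real, for exactly one choice of the remaining coefficients of $P,Q$. If the prescribed values are zero, then $L_{22},L_{32},L_{33}$ are given by \eqref{R}.
\end{lemma}

\begin{proof}
We have $L_{jl}=E_{jl}+\overline{E_{lj}}$, where $E=P\,\Xi_z-Q(1+b\,\Xi)-\frac c2\Xi$. Since $\Xi=z\bar z+\sum_{j,l\ge2}\Xi_{jl}z^j\bar z^l$, we obtain
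\begin{gather*}
L_{00}=-2Q_0,\qquad L_{10}=\bar p-Q_1,\qquad L_{11}=2\re P_1-c,\\
L_{j0}=-Q_j,\qquad L_{j1}=P_j-bQ_{j-1}+2\bar p\,\overline{\Xi_{2j}}\qquad(j\ge2).
\end{gather*}
This proves the first assertion. For the second, note that $\Xi_{jl}=\varphi_{jl}$ for $(j,l)=(2,3),(3,2),(4,2)$, while
\[
\Xi_{22}=\varphi_{22}+\tfrac b2,\qquad
\Xi_{33}=\varphi_{33}+b\varphi_{22}+\tfrac{b^2}6,\qquad
\Xi_{43}=\varphi_{43}+b\varphi_{32}.
\]
If all $L_{j0}$ and $L_{j1}$ vanish, then $Q=\bar pz$, $P_1=\frac c2+iq$ and $P_2=2(b-\varphi_{22})\bar p$. Hence, for $l=2,3$,
\begin{align*}
E_{2l}&=3p\,\Xi_{3l}+(\tfrac c2+2iq)\,\Xi_{2l},\\
E_{3l}&=4p\,\Xi_{4l}+(c+3iq)\,\Xi_{3l}+(3b-4\varphi_{22})\bar p\,\Xi_{2l}.
\end{align*}
Forming $2\re E_{22}$, $E_{32}+\overline{E_{23}}$ and $2\re E_{33}$ gives \eqref{R}.
\end{proof}

Give $z,\bar z$ weight $1$, and give weight $2$ to a complex variable $s$ and a real variable $x$. The case $\varphi=z\bar z$ contains the part of the Chern--Moser lemma \cite[Section 2]{CM} that we need.

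\begin{corollary}\label{CM}
Let $P(z,s)$ and $S(z,s)$ be homogeneous of weights $n-1$ and $n$, where $n\ge5$. If $2\re(\bar zP)-2\im S\in\cI$ for $s=x+\frac i2z\bar z$, then $P=S=0$.
\end{corollary}

\begin{proof}
Write $S=\alpha(s)+iQ(z,s)$, where $\alpha(s)$ and $Q(0,s)$ have real coefficients. By Taylor's formula, the given expression is $L(P(z,x),Q(z,x),\alpha'(x))$, with $\varphi=z\bar z$ and with $\kappa$ replaced by $d/dx$ acting on the three arguments. The proof of Lemma \ref{linear} applies unchanged to this real operator. Now \eqref{R} gives $q'=p''=c''=0$. But $p,q,c$ are homogeneous in $x$ of weight at least $3$, so they vanish. Hence $\alpha=0$ and $P=Q=0$.
\end{proof}

\subsection{Normalization by powers of $u$}

\begin{proposition}\label{fnf}
Let $M$ be non-resonant. If $m=1$, exactly one special map takes $M$ to normal form. If $m\ge2$, exactly one does so for each real value of the coefficient $a_{m-1}$ of $w^{m-1}$ in $a(w)$.
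\end{proposition}

\begin{proof}
For any special map we have, on $M$,
\[
F=z+O(u),\qquad\re G=u+O(u^2),\qquad2\im G=u^m\psi_0+O(u^{m+1}).
\]
So \eqref{basic}, written as
\begin{equation}\label{quotient}
\psi^*(F,\bar F,\re G)=\frac{2\im G}{(\re G)^m},
\end{equation}
defines a unique real series $\psi^*=\psi_0+\sum_{k\ge1}\psi_k^*(z,\bar z)u^k$. The image of $M$ is in normal form if and only if $\psi^*_k\in\cI$ for all $k\ge1$, except that for $k=m-1$ a term $z^3\bar z^3$ is also allowed.

Expand $(f,g,a)=\sum_{k\ge1}(f_k(z),g_k(z),a_k)w^k$. On $M$ we have $w=\omega u+O(u^2)$, where $\omega=1+\frac i2\psi_0$ if $m=1$ and $\omega=1$ otherwise. The triple $(f_k,g_k,a_k)$ first enters \eqref{quotient} in the coefficient of $u^k$. There it contributes $2\re(f_k\,\omega^k\,\partial_z\psi_0)$ to the left side, and
\[
2|\omega|^2\im\bigl[(a_k+ig_k)\omega^k\bigr]\quad(m=1),\qquad
2\re g_k+(k+1-m)a_k\psi_0\quad(m\ge2)
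\]
to the right side. For $m=1$, \eqref{phi} gives $\omega=|\omega|e^{i\varphi/2}$ and $\partial_z\psi_0=|\omega|^2\varphi_z$. Since $\kappa\re\Xi=2\sin(\kappa\varphi/2)$, both cases take the form
\begin{equation}\label{homological}
\psi_k^*=R_k-|\omega|^{k+2}L(f_k,g_k,c),\qquad c=(k+1-m)a_k .
\end{equation}
Here $\kappa=k$ if $m=1$, $\kappa=0$ if $m\ge2$, and $R_k$ is a real series determined by $M$ and the triples of index less than $k$.

We choose the triples successively. For $k\ne m-1$, we must solve $L\equiv|\omega|^{-k-2}R_k$ modulo $\cI$, and choosing $c$ is the same as choosing $a_k$. By Lemma \ref{linear}, this reduces to a linear system for $(p,q,c)$ with matrix $\cR_\kappa$. For $k=m-1$, we have $c=0$, the number $a_k$ is free, and there is no condition on $L_{33}$. This leaves a linear system for $(p,q)$, given by $(L_{22},L_{32})$. By Definition \ref{nonres}, each of these systems has exactly one solution.
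\end{proof}

\subsection{The non-resonance condition}\label{compare}
We check that Definition \ref{nonres} is the hypothesis of \cite{EKL}. This is not used in the proofs. Express $i\varphi_{zz}$ in terms of $z$ and $\zeta=i\varphi_z$, and let $\alpha_j,\beta_j,\gamma_j$ be the coefficients of $z^j\zeta^2,z^j\zeta^3,z^j\zeta^4$. Then
\begin{gather*}
\alpha_0=-2i\varphi_{22},\qquad\alpha_1=-6i\varphi_{32},\qquad\alpha_2=-12i\varphi_{42},\\
\beta_0=-2\varphi_{23},\qquad\beta_1=8\varphi_{22}^2-6\varphi_{33},\qquad
\beta_2=36\varphi_{22}\varphi_{32}-12\varphi_{43},\\
\gamma_0=2i\varphi_{24},\qquad\gamma_1=6i\varphi_{34}-20i\varphi_{22}\varphi_{23}.
\end{gather*}
These are the constants of \cite{EKL}, except that for $m=1$ their $\alpha_0$ exceeds ours by $1$. Up to nonzero factors in the first row and column, their resonance matrices \cite[(5.17), (6.5)]{EKL} are
\[
\begin{pmatrix}
\alpha_0-\kappa&3\beta_0&\alpha_1&2\kappa\\
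\alpha_1&3\kappa(\kappa-\alpha_0)+3\beta_1&2\alpha_2&\alpha_1\\
2\beta_0&4\gamma_0&\kappa(\kappa+\alpha_0)+\beta_1&-\beta_0\\
2\beta_1&2\alpha_0\beta_0+4\gamma_1&\kappa\alpha_1+2\beta_2&\kappa(\kappa+\alpha_0)
\end{pmatrix}.
\]
For $m=1$ they require invertibility for $\kappa=1,2,\dots$.\footnote{Equation numbers refer to the 2018 arXiv version. The $(2,2)$ entry of (5.17) is miscopied in the determinant (5.18) there.} For $m\ge2$ they require that, at $\kappa=0$, the matrix and its upper right $3\times3$ block be invertible. Direct multiplication shows that the matrix sends the vector $(c,\ i\bar p,\ p,\ \frac c2+iq)$ to
\[
\bigl(-2iL_{22},\ -6iL_{32},\ -2\overline{L_{32}},\ -6L_{33}+(16\varphi_{22}-i\kappa)L_{22}\bigr).
\]
It therefore represents the complexification of $\cR_\kappa$ in suitable bases, and the block corresponds to setting $c=0$ and omitting $L_{33}$. Thus the two conditions agree. Conjugating $M$ conjugates the matrices of \cite{EKL}, which covers $\epsilon=-1$.

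\section{A singular system for the normalizing map}\label{system}

The next proposition gives all the regularity we need. It does not assume non-resonance.

\begin{proposition}\label{regular}
Let $M$ and $M^*$ be admissible, with defining series $\psi$ and $\psi^*$. Suppose that $\psi$ converges, and that the four coefficients $h^*_{jl}(u)$ of $\psi^*$ with $j,l\in\{2,3\}$ converge. Then every special formal map $K=(F,G)$ from $M^*$ into $M$ has the form
\begin{equation}\label{rep}
K(z,w)=\cK\bigl(z,w,Y(w)\bigr),
\end{equation}
where $Y$ is a formal solution of a system \eqref{ode} and $\cK$ is holomorphic near the origin. The second component of $\cK$ is $w$ times a holomorphic function equal to $1$ at the origin.
\end{proposition}

\begin{proof}
\noindent\textbf{Step I: rescaling.}
Let $t$ be a real formal parameter. Put $z_0=F(0,t)$ and $r=1+a(t)$, so that $\re G(0,t)=tr$. Define $\sK=(\sF,\sG)$ by
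\[
\sF(z,s)=F(z,t+t^ms)-F(0,t),\qquad
\sG(z,s)=\frac{G(z,t+t^ms)-G(0,t)}{t^m}.
\]
By \eqref{special}, these are power series in $(z,s)$ without constant term, with coefficients in $\CC[[t]]$. At $t=0$ they reduce to $z$ and $s$.

Write the mapping identity for $K\colon M^*\to M$ and substitute $u=t+t^mx$. At $z=\bar z=x=0$ it gives
\begin{equation}\label{center}
G(0,t)=tr+\tfrac i2t^mr^m\psi(z_0,\bar z_0,tr).
\end{equation}
Subtracting from the identity its value there, and dividing by $t^m$, we obtain
\begin{equation}\label{scaled}
2\im\sG=\Psi(\sF,\bar\sF,\re\sG)\qquad\text{for }s=x+\tfrac i2\Psi^*(z,\bar z,x),
\end{equation}
where
\begin{align*}
\Psi^*(z,\bar z,x)&=(1+t^{m-1}x)^m\,\psi^*(z,\bar z,t+t^mx),\\
\Psi(z,\bar z,x)&=(r+t^{m-1}x)^m\,\psi(z_0+z,\bar z_0+\bar z,tr+t^mx)-r^m\psi(z_0,\bar z_0,tr).
\end{align*}
Both $\Psi^*$ and $\Psi|_{t=0}$ equal $z\bar z$ plus terms of degree at least $3$ in $(z,\bar z,x)$.

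Let $Y(t)$ be the finite real vector consisting of $a$, the real and imaginary parts of $z_0$, and the real and imaginary parts of the coefficients of weight at most $4$ in $\sF-z$ and $\sG-s$. Then $Y(0)=0$. Put
\[
\cA=\{R(t,Y(t)):\ R\text{ is a convergent power series}\}\subset\CC[[t]].
\]
This ring is closed under conjugation, and its elements with nonzero constant term are units. The series $\Psi$ is convergent in $(z,\bar z,x,t,Y)$, so its coefficients lie in $\cA$. By hypothesis, so do the coefficients of the monomials of $\Psi^*$ outside $\cI$.

\smallskip
\noindent\textbf{Step II: all coefficients of $\sF$ and $\sG$ lie in $\cA$.}
Write $\Psi=Az+\bar A\bar z+Bx+\Psi^\sharp$, where $\Psi^\sharp$ has only terms of degree at least $2$. Here $A,B\in\cA$ vanish at $t=0$, and $B$ is real. Moving the linear terms to the left turns \eqref{scaled} into
\begin{equation}\label{sharp}
2\im\sS=\Psi^\sharp(\sF,\bar\sF,\re\sG),\qquad
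\sS=(1-\tfrac i2B)\,\sG-iA\,\sF .
\end{equation}
Let subscripts denote weighted homogeneous parts. We show by induction on $n$ that $\sF_{n-1}$, $\sS_n$ and $\Psi^*_n$ have coefficients in $\cA$. For $n\le4$ this follows from the choice of $Y$ and the hypothesis on $\psi^*$.

Let $n\ge5$, and let $\sN_n$ be the sum of the terms of $\Psi^*_n$ lying in $\cI$. Consider the part of weight $n$ of \eqref{sharp}. In it, everything is known to have coefficients in $\cA$ except $\sF_{n-1}$, $\sS_n$, $\sN_n$ and
\[
\sG_{n-1}=(1-\tfrac i2B)^{-1}(\sS_{n-1}+iA\,\sF_{n-1}).
\]
On the left, the unknowns appear only in
\[
2\im\sS_n(z,x+\tfrac i2z\bar z)+\re\bigl(\partial_s\sS(0)\bigr)\,\sN_n .
\]
On the right, $\Psi^\sharp$ has no terms of degree less than $2$, and its arguments have no constant terms. So only their parts of weight at most $n-1$ appear. Those of weight $n-1$ appear only in the quadratic part of $\Psi^\sharp$, multiplied by parts of weight $1$.

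Thus the real and imaginary parts of the coefficients of $(\sF_{n-1},\sS_n,\sN_n)$ satisfy a finite \emph{linear} system whose matrix and right side have entries in $\cA$. At $t=0$, the corresponding homogeneous system is
\[
2\im\sS_n+\sN_n-2\re(\bar z\,\sF_{n-1})=0\qquad\text{for }s=x+\tfrac i2z\bar z .
\]
By Corollary \ref{CM}, it has only the zero solution. The matrix therefore has full column rank at $t=0$, so one of its maximal minors is a unit of $\cA$. Cramer's rule completes the induction. By the formula for $\sS$, the coefficients of $\sG$ lie in $\cA$ as well.

\smallskip
\noindent\textbf{Step III: the differential equation.}
Let $\delta=t^m\,\partial/\partial t$. The chain rule gives
\begin{align*}
\delta z_0&=\sF_s(0),&
\delta\sF&=(1+mt^{m-1}s)\,\sF_s-\sF_s(0),\\
\delta a&=t^{m-1}\bigl(\re\sG_s(0)-r\bigr),&
\delta\sG&=(1+mt^{m-1}s)\,\sG_s-\sG_s(0)-mt^{m-1}\sG,
\end{align*}
where the subscript $s$ denotes a partial derivative. By Step II, every component of $\delta Y$ lies in $\cA$. This says that $Y$ satisfies a system \eqref{ode}.

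\smallskip
\noindent\textbf{Step IV: dependence on $z$.}
For $Z,\zeta\in\CC^2$ put
\[
\rho(Z,\zeta)=-i(Z_2-\zeta_2)-\Psi\bigl(Z_1,\zeta_1,\tfrac12(Z_2+\zeta_2)\bigr).
\]
Then \eqref{scaled} reads $\rho(\sK(z,s),\bar\sK(\bar z,\bar s))=0$, where $s=x+\frac i2\Psi^*$ and $\bar s=x-\frac i2\Psi^*$. Evaluate this identity, and its derivative along $\partial_{\bar z}-\frac i2z\,\partial_x$, at $\bar z=x=0$. There $s=\bar s=0$, and the derivatives of $s$ and $\bar s$ are $0$ and $-iz$, because $M^*$ is admissible. Hence $Z=\sK(z,0)$ satisfies
\[
\rho(Z,0)=0,\qquad
\rho_\zeta(Z,0)\cdot\bigl(\overline{\sK_z(0)}-iz\,\overline{\sK_s(0)}\bigr)=0 .
\]
The left sides are convergent series in $(Z,z,t,Y)$. For $t=0$ and $Y=0$, they equal $-iZ_2$ and $z-Z_1$ up to terms of higher order. By the implicit function theorem and the uniqueness of its formal solution, $\sK(z,0)$ is a convergent series in $(z,t,Y)$. Finally,
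\[
K(z,t)=\bigl(z_0+\sF(z,0),\ G(0,t)+t^m\sG(z,0)\bigr).
\]
Together with \eqref{center}, this gives \eqref{rep} and the assertion about the second component.
\end{proof}

\section{Solution of the equivalence problem}

By Lemma \ref{factor}, the formal transformations taking $M$ to normal form are exactly the maps $D\circ H_0$, where $D$ is a dilation and $H_0$ is a special map taking $M$ to normal form. The same lemma shows that $H_0^{-1}$ is special. The coefficients $h_{22},h_{23},h_{32},h_{33}$ of a normal form are polynomials, so Proposition \ref{regular} applies to $H_0^{-1}$.

\subsection{Case $m=1$}

\begin{proof}[Proof of Theorem \ref{T1}]
By Proposition \ref{fnf}, $H_0$ exists and is unique. This gives the bijection. By Proposition \ref{regular} and Lemma \ref{BB}, $H_0^{-1}$ converges. Hence so does every $D\circ H_0$.
\end{proof}

\begin{remark}
The argument also gives a convergent partial normal form in the resonant case; compare the formal statement in \cite{ELZ17}. The terms of highest degree in $\kappa$ in \eqref{R} are $-\kappa q$, $-\frac12\kappa^2\bar p$ and $-\frac1{12}\kappa^2c$. So $\det\cR_\kappa$ has degree $7$, and at most seven integers $k$ are resonant. At these $k$, take $p=q=c=0$ in \eqref{homological} and remove only the terms $z^j\bar z^l$ with $\min(j,l)\le1$. Then $h_{22},h_{23},h_{32},h_{33}$ become polynomials containing only constants and resonant powers $u^k$. The transformation converges for the same reason as above.
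\end{remark}

\subsection{Case $m>1$}

\begin{proof}[Proof of Theorem \ref{T2}]
For $\widehat H=D\circ H_0$, formula \eqref{special} gives $\tau=\mu a_{m-1}$. The theorem is now Proposition \ref{fnf}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Composing \eqref{rep} with $D^{-1}$, we can write
\[
\widehat H^{-1}(z,w)=\cK(z,w,Y(w)),
\]
where $Y$ again solves a system \eqref{ode}, and the second component of $\cK$ is $w(\mu^{-1}+o(1))$. Let $Y^\pm$ be the lateral sum of $Y$ and put
\[
K^\pm(z,w)=\cK(z,w,Y^\pm(w)).
\]
These maps are holomorphic for $z$ in a disc and $w$ in sectors around $\RR^\pm$. For each fixed $z$, they form the lateral sum of $\widehat H^{-1}(z,\cdot)$. So they depend only on $\widehat H$, and not on the choice of $\cK$ and $Y$.

To invert $K^\pm$, we extend them smoothly. By Borel's lemma, there is a smooth map $Y_0$ near $0\in\CC$ with Taylor series $Y(w)$. By Cauchy's estimates, $Y^\pm-Y_0$ and all its derivatives vanish to infinite order at $0$ in smaller sectors. Choose smooth cutoffs $\chi^\pm(\arg w)$ supported in these sectors and equal to $1$ near $\RR^\pm$. Then
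\[
\tilde Y=Y_0+\chi^+(Y^+-Y_0)+\chi^-(Y^--Y_0)
\]
is smooth near $0$. The map $K=\cK(z,w,\tilde Y(w))$ has Taylor series $\widehat H^{-1}$, so it is a local diffeomorphism of $\CC^2$. It agrees with $K^\pm$ for $w$ in narrower sectors $S^\pm$ around $\RR^\pm$. Set
\[
N=K^{-1}(M),\qquad H=K^{-1}|_M .
\]

The second component of $K$ is $w(\mu^{-1}+o(1))$, and $v/u\to0$ on $M\setminus X$ at the origin. Hence $K$ preserves $X$, and near $0$ the set $N\setminus X$ lies over $S^+\cup S^-$, where $K=K^\pm$ is holomorphic. It follows that $H$ is CR on $M\setminus X$, and by continuity on all of $M$. It also follows that the germs $H$ and $N$ do not depend on the extension, and that $N\setminus X$ is real-analytic and Levi-nondegenerate. The Taylor series of $H$ is $\widehat H$, so the expansion of $N$ is the normal form $\widehat H(M)$.

Thus $H$ is determined by $\widehat H$, and therefore by $(\lambda,\mu,\tau)$. Finally, let $\Phi\colon M'\to M$ be a biholomorphism fixing $0$. The lateral sum of $(\widehat H\circ\Phi)^{-1}=\Phi^{-1}\circ\widehat H^{-1}$ is $\Phi^{-1}\circ K^\pm$. So the map assigned to $\widehat H\circ\Phi$ is $H\circ\Phi$, and the construction is independent of the initial coordinates.
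\end{proof}

\end{document}
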